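\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[A short proof of an Adian--Rabin theorem]{A short proof of the Adian--Rabin theorem for quantum automorphism groups of graphs}
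\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which properties of the quantum automorphism group of a finite graph can be tested by an algorithm? Van Dobben de Bruyn and Slofstra recently proved an Adian--Rabin theorem that rules out many of them, including triviality and commutativity. We give a short proof of their theorem that relies only on the undecidability of the word problem for semigroups. A computation with $7 \times 7$ elementary matrices takes the place of group embedding theorems and amalgamated products. The proof also removes their hypothesis that the negative witness is cocommutative, and so shows that cocommutativity is itself undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Every finite graph $X$ has a quantum automorphism group $\Qut(X)$, a Hopf $*$-algebra whose generators behave like the entries of a permutation matrix preserving $X$, except that they need not commute \cite{Wang,Banica}. A presentation of $\Qut(X)$ can be read off from the adjacency matrix, but it is hard to extract information from it. For finitely presented groups, the corresponding difficulty is made precise by the theorem of Adian and Rabin \cite{Adian,Rabin}. Van Dobben de Bruyn and Slofstra \cite[Theorem~1.1]{DS} recently found an analogue of that theorem for $\Qut(X)$. The purpose of this paper is to give a short proof of their result, in the following stronger form. Properties and subalgebras are understood up to isomorphism of Hopf $*$-algebras.

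\begin{theorem}\label{thm:main}
Let $(P)$ be a property of quantum automorphism groups of graphs. Suppose that there are graphs $Y_+$ and $Y_-$ such that $\Qut(Y_+)$ has $(P)$, and no $\Qut(X)$ with $(P)$ contains $\Qut(Y_-)$ as a Hopf $*$-subalgebra. Then the set of graphs $X$ for which $\Qut(X)$ has $(P)$ is RE-hard, and in particular undecidable.
\end{theorem}

In \cite{DS} it is also assumed that $\Qut(Y_-)$ is cocommutative. The authors ask whether this assumption can be removed, and whether cocommutativity of $\Qut(X)$ is decidable. Theorem~\ref{thm:main} answers the first question positively and the second negatively (Corollary~\ref{cor:examples}). We do not revisit the other results of \cite{DS}, such as those on finite-dimensional representations or the variants with a cocommutative positive witness.

The proof in \cite{DS} begins by writing $\Qut(Y_-) = \C G$, where $G$ is finitely presented by a theorem of Baumslag. Slofstra's embedding theorem \cite{Slofstra} places $G$, together with an instance of the halting problem, inside the solution group of a linear system. This group is enlarged by iterated amalgamated products so that killing one generator kills the whole group. The enlargement uses the fact that $A_8$ is the solution group of a system with $1645$ equations in $315$ variables. The result is then transferred to graphs by the realization theorem of \cite{DRS} and a free product formula for disjoint unions.

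We also use solution groups, but we never have to embed a group in one. Given two words in a finitely presented semigroup, we write down a linear system whose variables are products of elementary matrices in characteristic two. Commutators of elementary matrices multiply their entries, so the solution group can carry out derivations in the semigroup, and it collapses if the two words are equal. If they are different, then an explicit matrix representation shows that a certain central involution survives. This gives a coloured graph which either has no quantum automorphisms besides the identity, or has one that exchanges two specified vertices. We attach marked copies of this graph to the vertices of $Y_-$. In the first case the marks fix every vertex of $Y_-$, and in the second case they place no restriction on its quantum automorphisms. Apart from the definition of $\Qut(X)$, the only input is the theorem of Markov and Post on the word problem for semigroups.

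Several of the ingredients have earlier sources. Solution groups were introduced by Cleve, Liu, and Slofstra \cite{CLS}. Van Dobben de Bruyn, Roberson, and Schmidt \cite[Section~6]{DRS} used commuting triples of involutions in a given group as equations. The calculation in Lemma~\ref{lem:square} is the one behind the Mermin--Peres magic square \cite{Mermin,Peres}, which also serves to express commutators in \cite{DS}. Lemma~\ref{lem:extend} is a variant of the result of Krsti\'c and McCool \cite[Theorem~3]{KM} on finite presentations of Steinberg groups. The two extra letters in Construction~\ref{con:system} are modelled on Markov's semigroup precursor of the Adian--Rabin theorem \cite{Markov51}. On the graph side, we use the graph of a linear system from \cite[Section~3]{DRS}, which descends from \cite{CFI,Atserias,RS}, and a special case of the decolouring theorem of \cite{DRS}. We include short proofs of the facts needed about both. The magic unitary in our last step has the form familiar from free wreath products \cite{Bichon,DFKRZ}. What is new here is the linear system built from elementary matrices, and the use of marked copies in place of a group embedding.

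\subsection*{AI disclosure}
This paper was written by an AI model. Its proofs have not been formally verified.

\section{Solution groups}\label{sec:solgp}

In this section, we reduce the word problem for semigroups to a dichotomy for solution groups. Words are always non-empty, $|s|$ is the length of a word $s$, and $[f,g] = fgf^{-1}g^{-1}$.

\begin{definition}
A (homogeneous, binary) \emph{linear system} is a finite set $\Omega$ of \emph{variables} together with a collection of non-empty subsets of $\Omega$, called \emph{equations}. Its \emph{solution group} $\Gamma$ has generators $x_g$ for $g \in \Omega$. The relations say that $x_g^2 = 1$ for all $g$, and that for each equation $E$ the elements $x_g$ with $g \in E$ commute and have product $1$.
\end{definition}

\begin{theorem}[Markov \cite{Markov47}, Post \cite{Post}; see {\cite[Chapter~12]{Rotman}}]\label{thm:post}
There is a finitely presented semigroup $S = \ang{\Sigma_0 : R_0}$ such that the halting problem many-one reduces to the set of pairs of words $(w_1,w_2)$ with $w_1 = w_2$ in $S$.
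\end{theorem}

We fix $S$ for the rest of the paper, and regard $R_0$ as a finite set of pairs of distinct words. The goal of this section is the following.

\begin{theorem}\label{thm:system}
From words $w_1,w_2$ over $\Sigma_0$ one can compute a linear system and a variable $z$ such that $J := x_z$ is central in the solution group $\Gamma$, and
\begin{enumerate}[(1)]
\item if $w_1 = w_2$ in $S$, then $\Gamma$ is trivial;
\item if $w_1 \neq w_2$ in $S$, then $J \neq 1$.
\end{enumerate}
\end{theorem}

Let $\Sigma = \Sigma_0 \sqcup \{a,b\}$, and let $\Z_2\ang{\Sigma}$ be the free unital algebra on $\Sigma$ over the field with two elements. We use $7 \times 7$ matrices over this algebra, with rows and columns numbered $0,\ldots,6$. A \emph{position} is a pair $(i,j)$ with $i \neq j$, $i \neq 6$, and $j \neq 0$. We call the five indices $1,\ldots,5$ \emph{inner}. For a position $(i,j)$ and a word $s$ over $\Sigma$, let $e_{ij}(s)$ be the identity matrix $I$ with an additional entry $s$ at $(i,j)$. These matrices square to $I$, and $x_{ij}(s) = e_{ij}(s)$ is a solution of the \emph{Steinberg relations}
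\begin{align}
[x_{ij}(s),x_{kl}(t)] &= 1 && \text{if } j \neq k \text{ and } l \neq i, \tag{S1}\label{S1}\\
[x_{ij}(s),x_{jk}(t)] &= x_{ik}(st) && \text{if } i \neq k. \tag{S2}\label{S2}
\end{align}
Here and below, all pairs of subscripts are positions. In particular, $j$ is inner in \eqref{S2}. A \emph{Steinberg family of length $m$} in a group is a family of elements $x_{ij}(s)$, indexed by positions and by words with $|s| \leq m$, that satisfies \eqref{S1} for $|s|,|t| \leq m$ and \eqref{S2} for $|st| \leq m$.

\begin{construction}\label{con:system}
Let $R = R_0 \cup \{(aw_1bc,\,c) : c \in \Sigma\}$, and let $m \geq 2$ bound the lengths of $aw_2b$ and of all words in $R$. Define
\[
\Omega_0 = \{I\} \cup \{e_{ij}(s) : |s| \leq m\}, \qquad
\Omega_{n+1} = \{gh : g,h \in \Omega_n,\ gh = hg\}.
\]
Then $\Omega_0 \subseteq \Omega_1 \subseteq \Omega_2$ are finite sets of matrices that square to $I$. The set of variables is $\Omega = \Omega_2 \setminus \{I\}$, and the equations are
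\begin{enumerate}[(a)]
\item all three-element sets $\{g,h,gh\} \subseteq \Omega$;
\item the sets $\{e_{ij}(s),e_{ij}(t)\}$, for all positions $(i,j)$ and all $(s,t) \in R$;
\item the sets $\{e_{ij}(aw_2b)\}$, for all positions $(i,j)$.
\end{enumerate}
Finally, let $z = e_{06}(aw_1b)$.
\end{construction}

This system is computable, since arithmetic in $\Z_2\ang{\Sigma}$ is computable. In its solution group $\Gamma$, we write $x_{ij}(s)$ for the generator indexed by $e_{ij}(s)$, and we put $x_I = 1$.

\begin{lemma}\label{lem:square}
The elements $x_{ij}(s)$ with $|s| \leq m$ generate $\Gamma$ and form a Steinberg family of length $m$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:partial}
x_g x_h = x_{gh} \qquad \text{whenever } g,h,gh \in \Omega_2.
\end{equation}
Indeed, this is clear if one of the three matrices is $I$, and otherwise it follows from an equation of type (a). Hence the $x_g$ with $g \in \Omega_0$ generate $\Gamma$. Also, if $g,h \in \Omega_0$ commute, then $x_gx_h = x_{gh} = x_hx_g$, which proves \eqref{S1}.

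For \eqref{S2}, choose an inner index $l \notin \{i,j,k\}$ and put
\[
f = e_{ij}(s), \quad g = e_{jk}(t), \quad f' = e_{il}(s), \quad g' = e_{lk}(t), \quad h = e_{ik}(st).
\]
Each of $f,g$ commutes with each of $f',g'$, and $(fg)^2 = (f'g')^2 = (g'f')^2 = h$. Therefore $ff'$, $gg'$, $fg'$, $gf'$ lie in $\Omega_1$, and the matrices
\[
r = (ff')(gg') = (fg)(f'g'), \qquad r' = (fg')(gf') = (fg)(g'f')
\]
satisfy $r^2 = (r')^2 = h^2 = I$ and $rr' = (fg)^2 = h$. Two involutions whose product squares to $I$ commute, so $r,r' \in \Omega_2$. By \eqref{eq:partial},
\[
x_h = x_r x_{r'} = (x_f x_{f'} x_g x_{g'})(x_f x_{g'} x_g x_{f'}).
\]
By \eqref{S1} we can move $x_{f'}$ and $x_{g'}$ past $x_f$ and $x_g$, after which they cancel. This leaves $x_h = (x_fx_g)^2 = [x_f,x_g]$.
\end{proof}

A derivation in $S$ can pass through arbitrarily long words, so we need to remove the bound on the length.

\begin{lemma}\label{lem:extend}
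Every Steinberg family of length $m \geq 2$ extends to a Steinberg family of length $m+1$ in the same group.
\end{lemma}

\begin{proof}
Fix a position $(i,l)$ and a word $s$ of length $m+1$. For an inner index $j \notin \{i,l\}$ and $1 \leq n \leq m$, let
\[
\gamma(j,n) = [x_{ij}(s'),x_{jl}(s'')], \qquad \text{where } s = s's'' \text{ and } |s'| = n.
\]
We claim that $\gamma(j,n) = \gamma(k,n')$ if $j \neq k$ and $n < n'$. Write $s = s_1s_2s_3$ with $|s_1| = n$ and $|s_1s_2| = n'$, and put $f = x_{ij}(s_1)$, $g = x_{jk}(s_2)$, and $h = x_{kl}(s_3)$. By \eqref{S2},
\[
p := [f,g] = x_{ik}(s_1s_2) \qquad \text{and} \qquad q := [g,h] = x_{jl}(s_2s_3).
\]
By \eqref{S1}, $f$ commutes with $h$, and $q$ commutes with $p$ and $h$. Thus
\[
fqf^{-1} = [pg,h] = pqhp^{-1}h^{-1} = [p,h]\,q.
\]
So $\gamma(j,n) = [f,q] = [p,h] = \gamma(k,n')$, as claimed.

There are at least three possible values of $j$. Given $j$ and $j'$, we can therefore choose $k$ different from both, and obtain $\gamma(j,n) = \gamma(k,m) = \gamma(j',n')$ for all $n,n' < m$. Moreover, each $\gamma(k,m)$ equals some $\gamma(j,1)$, because $m \geq 2$. So $\gamma$ is constant. We define $x_{il}(s)$ to be its value, and then \eqref{S2} holds up to length $m+1$.

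We prove \eqref{S1} by induction on how many of the words $s,t$ have length $m+1$. By symmetry, suppose that $|s| = m+1$, and write $s = s's''$. Choose an inner index $r \notin \{i,j,k,l\}$. Then $x_{ij}(s) = [x_{ir}(s'),x_{rj}(s'')]$, and both entries of this commutator commute with $x_{kl}(t)$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We use Construction~\ref{con:system}. No position has first index $6$ or second index $0$, so $J = x_{06}(aw_1b)$ is central by Lemma~\ref{lem:square} and \eqref{S1}.

(1) By Lemma~\ref{lem:extend}, we can define $x_{ij}(s) \in \Gamma$ for all words $s$ so that the Steinberg relations hold. Write $s \equiv t$ if $x_{ij}(s) = x_{ij}(t)$ for all positions $(i,j)$. By \eqref{S2}, $s \equiv t$ implies $cs \equiv ct$ and $sc \equiv tc$ for every letter $c$. So $\equiv$ is a congruence, and it contains $R$ by the equations of type (b). If $w_1 = w_2$ in $S$, it follows that $c \equiv aw_1bc \equiv aw_2bc$ for all $c \in \Sigma$. Choosing an inner index $k \notin \{i,j\}$ and using the equations of type (c), we get
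\[
x_{ij}(c) = x_{ij}(aw_2bc) = [x_{ik}(aw_2b),x_{kj}(c)] = 1.
\]
By \eqref{S2}, all $x_{ij}(s)$ are then trivial, and hence so is $\Gamma$.

(2) Let $S^1$ be $S$ with an identity adjoined, and let $W$ be the $\Z_2$-vector space with basis $S^1 \times \N$. Enumerate this basis as $(\xi_n)_{n \in \N}$. Let $c \in \Sigma_0$ act by $(s,n) \mapsto (cs,n)$. Let $b$ act by $\xi_n \mapsto (1,n)$, and let $a$ send $(w_1,n)$ to $\xi_n$ and all other basis vectors to $0$. This defines a homomorphism $\rho : \Z_2\ang{\Sigma} \to \End(W)$. Since $w_1 \neq w_2$ in $S$,
\[
\rho(aw_1b) = \id_W \qquad \text{and} \qquad \rho(aw_2b) = 0.
\]
In particular, $\rho(s) = \rho(t)$ for all $(s,t) \in R$. Applying $\rho$ to matrix entries, we see that $x_g \mapsto \rho(g)$ respects the equations of all three types, and so defines a homomorphism $\Gamma \to \GL(W^7)$. The image of $J$ has the entry $\id_W$ at $(0,6)$, so $J \neq 1$.
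\end{proof}

\section{Coloured graphs}\label{sec:coloured}

In this section, we recall the definition of $\Qut(X)$, show that vertex colours can be removed, and translate Theorem~\ref{thm:system} into a statement about graphs. Graphs are finite, simple, and non-empty, and $A_X$ is the adjacency matrix of $X$. A \emph{coloured graph} is a graph with a partition of its vertices into colour classes. An uncoloured graph has a single class. All $*$-algebras are complex and unital, and we allow the zero algebra.

A \emph{magic unitary} over a $*$-algebra $\mcA$ is a square matrix of projections in $\mcA$ such that the entries of each row, and of each column, are pairwise orthogonal and sum to $1$. A magic unitary $u$ indexed by $V(X)$ \emph{preserves colours} if $u_{xy} = 0$ whenever $x$ and $y$ have different colours. It is a \emph{quantum automorphism} of $X$ if in addition $A_Xu = uA_X$. The \emph{quantum automorphism group} $\Qut(X)$ is the $*$-algebra generated by the entries of a universal quantum automorphism $u$. Its coproduct, counit, and antipode send $u_{xy}$ to $\sum_k u_{xk} \otimes u_{ky}$, $\delta_{xy}$, and $u_{yx}$ respectively. For uncoloured graphs this is the definition used in \cite{DS}.

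We will twice use the following immediate consequence of the definition. Suppose $V(X) \subseteq V(X')$, and that over every $*$-algebra the quantum automorphisms of $X'$ are exactly the matrices $u \oplus I$ with $u$ a quantum automorphism of $X$. Then $\Qut(X') \cong \Qut(X)$ as Hopf $*$-algebras.

\begin{lemma}[cf.~{\cite[Theorem~4.7]{DRS}}]\label{lem:decolour}
From a coloured graph $Z$ one can compute an uncoloured graph $Z'$ with $\Qut(Z') \cong \Qut(Z)$.
\end{lemma}

\begin{proof}
Suppose $Z$ has $n$ vertices and non-empty colour classes $C_1,\ldots,C_k$. To form $Z'$, add a path $L$ with vertices $c_1,\ldots,c_{n+4}$, join $c_i$ to all of $C_i$ for $i \leq k$, and add a vertex $d$ joined to all of $L$. If $u$ is a quantum automorphism of $Z$, then $u \oplus I$ is one of $Z'$, because $\sum_{y \in C_i} u_{xy}$ and $\sum_{y \in C_i} u_{yx}$ both equal $1$ for $x \in C_i$ and $0$ otherwise.

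Conversely, let $u$ be a quantum automorphism of $Z'$. Call $f : V(Z') \to \C$ \emph{invariant} if $u_{xy} = 0$ whenever $f(x) \neq f(y)$. This is equivalent to $uf = f$, as we see by multiplying $\sum_{y'} u_{xy'}f(y') = f(x)1$ by $u_{xy}$. Hence $A_{Z'}f$ is invariant whenever $f$ is. Call a set invariant if its indicator function is. It follows that the set of vertices of any given degree is invariant, and so is the neighbourhood of $x$ whenever $\{x\}$ is. Boolean combinations of invariant sets are also invariant.

Now $d$ is the only vertex of degree $n+4$, so $\{d\}$ and its neighbourhood $L$ are invariant. The only vertex of degree $2$ in $L$ is $c_{n+4}$, so $\{c_{n+4}\}$ is invariant. Taking neighbours in $L$ one step at a time, we find that every $\{c_i\}$ is invariant. Finally, $C_i$ is the set of neighbours of $c_i$ outside $L \cup \{d\}$, so it is invariant too. Thus $u$ is the direct sum of a quantum automorphism of $Z$ and an identity matrix.
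\end{proof}

\begin{proposition}\label{prop:switch}
From words $w_1,w_2$ over $\Sigma_0$ one can compute a coloured graph $X$ with a two-element colour class $\{o_+,o_-\}$ such that
\begin{enumerate}[(1)]
\item if $w_1 = w_2$ in $S$, then over every $*$-algebra the identity matrix is the only quantum automorphism of $X$;
\item if $w_1 \neq w_2$ in $S$, then $X$ has a quantum automorphism $\theta$ over a non-zero $*$-algebra $\mcB$ with $\theta_{o_+o_-} = \theta_{o_-o_+} = 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the linear system from Theorem~\ref{thm:system}. For each variable $g$, the graph $X$ has a colour class consisting of the vertices $(g,1)$ and $(g,-1)$. For each equation $E$, it has a colour class consisting of the vertices $(E,\alpha)$, where $\alpha : E \to \{\pm 1\}$ and $\prod_{g \in E} \alpha(g) = 1$. The edges join $(E,\alpha)$ to $(g,\alpha(g))$ for $g \in E$. Let $o_\pm = (z,\pm 1)$.

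A colour-preserving magic unitary $u$ is a direct sum of blocks $u^g$ and $u^E$. Each $2 \times 2$ block has the form $u^g_{\eps\delta} = (1+\eps\delta U_g)/2$ for a self-adjoint unitary $U_g$. For $g \in E$, the entry of $A_Xu = uA_X$ in row $(E,\alpha)$ and column $(g,\delta)$ reads
\begin{equation}\label{eq:edge}
\frac{1+\alpha(g)\delta\, U_g}{2} = \sum_{\beta \,:\, \beta(g) = \delta} u^E_{\alpha\beta}.
\end{equation}
Outside these entries and their transposes, both $A_Xu$ and $uA_X$ vanish.

(1) Let $u$ be a quantum automorphism. Multiplying \eqref{eq:edge} by $\alpha(g)\delta$ and summing over $\delta$ gives
\[
U_g = \sum_\beta \alpha(g)\beta(g)\, u^E_{\alpha\beta}.
\]
For fixed $\alpha$, the $u^E_{\alpha\beta}$ are orthogonal projections with sum $1$. So the $U_g$ with $g \in E$ commute and have product $1$, and $x_g \mapsto U_g$ is a representation of $\Gamma$. Since $\Gamma$ is trivial, $U_g = 1$ for all $g$. The displayed identity then gives $u^E_{\alpha\beta} = \alpha(g)\beta(g)u^E_{\alpha\beta}$ for all $g \in E$, so $u^E_{\alpha\beta} = 0$ for $\alpha \neq \beta$. Hence $u = I$.

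(2) Since $J$ is a central element of order two, $\mcB = \C\Gamma/(1+J)$ is non-zero. Let $U_g$ be the image of $x_g$ in $\mcB$, and define
\[
\theta^g_{\eps\delta} = \frac{1+\eps\delta U_g}{2}, \qquad
\theta^E_{\alpha\beta} = \prod_{g \in E} \frac{1+\alpha(g)\beta(g)U_g}{2}.
\]
As $\beta$ ranges over all functions $E \to \{\pm 1\}$, the second formula lists the joint spectral projections of the $U_g$ with $g \in E$. Those with $\prod_g \beta(g) = -1$ vanish, because $\prod_{g \in E} U_g = 1$. Hence the rows of $\theta$ consist of orthogonal projections with sum $1$, and \eqref{eq:edge} holds for $\theta$. As $\theta$ and $A_X$ are symmetric matrices, the conditions on the columns and on the transposed entries follow. So $\theta$ is a quantum automorphism, and it exchanges $o_+$ and $o_-$ because $U_z = -1$.
\end{proof}

\section{Quantum automorphism groups}\label{sec:qag}

In this section, we attach copies of the graph $X$ from Proposition~\ref{prop:switch} to $Y_-$ and deduce Theorem~\ref{thm:main}. The precise statement is as follows.

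\begin{theorem}\label{thm:reduction}
From graphs $Y_+,Y_-$ and words $w_1,w_2$ over $\Sigma_0$ one can compute a coloured graph $Z$ such that
\begin{enumerate}[(1)]
\item if $w_1 = w_2$ in $S$, then $\Qut(Z) \cong \Qut(Y_+)$;
\item if $w_1 \neq w_2$ in $S$, then $\Qut(Z)$ contains $\Qut(Y_-)$ as a Hopf $*$-subalgebra.
\end{enumerate}
\end{theorem}

Below, $p,q,r$ range over $V(Y_-)$ and $x,y$ range over $V(X)$.

\begin{construction}\label{con:graph}
For each pair $(p,r)$, take a copy $X_{pr}$ of $X$ with vertices $(p,r,x)$. \emph{Mark} one vertex in this copy, namely $(p,r,o_-)$ if $p = r$, and $(p,r,o_+)$ if $p \neq r$. Let $Z$ be the disjoint union of $Y_+$, $Y_-$, and all the $X_{pr}$, with additional edges joining $p$ to every vertex $(p,r,x)$. The sets $V(Y_+)$ and $V(Y_-)$ are colour classes of $Z$. A marked vertex $(p,r,x)$ has colour $(r,*)$, and an unmarked one has colour $(r,C)$, where $C$ is the colour of $x$ in $X$.
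\end{construction}

A colour-preserving magic unitary $u$ on $Z$ vanishes outside its blocks $u^+$ on $Y_+$, $u^- = (u_{pq})$ on $Y_-$, and $u^{pqr} = (u_{(p,r,x),(q,r,y)})_{x,y}$.

\begin{lemma}\label{lem:blocks}
Such a magic unitary is a quantum automorphism of $Z$ if and only if
\begin{enumerate}[(a)]
\item $u^+$ and $u^-$ are quantum automorphisms of $Y_+$ and $Y_-$,
\item every $u^{pqr}$ commutes with $A_X$, and
\item every row and every column of $u^{pqr}$ sums to $u_{pq}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare the entries of $A_Zu$ and $uA_Z$. The entries within $Y_+$ and $Y_-$ give (a), and those between $X_{pr}$ and $X_{qr}$ give (b). The entry in row $(p,r,x)$ and column $q$ gives $u_{pq} = \sum_y u^{pqr}_{xy}$, and the entry in row $p$ and column $(q,r,y)$ gives $\sum_x u^{pqr}_{xy} = u_{pq}$. All other entries vanish on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
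(1) Let $u$ be a quantum automorphism of $Z$ over $\mcA$. By Lemma~\ref{lem:blocks}(c), the block $u^{pqr}$ is a magic unitary over the corner $u_{pq}\mcA u_{pq}$, whose unit is $u_{pq}$. It commutes with $A_X$. It also preserves the colours of $X$, since $(p,r,x)$ and $(q,r,y)$ have different colours whenever $x$ and $y$ do. So Proposition~\ref{prop:switch}(1) gives
\[
u^{pqr} = u_{pq} \cdot I \qquad \text{for all } p,q,r.
\]
If $p \neq q$, then $(p,p,o_-)$ is marked and $(q,p,o_-)$ is not, so $u_{pq} = u^{pqp}_{o_-o_-} = 0$. Hence $u_{pp} = 1$ for all $p$, and $u = u^+ \oplus I$. Conversely, every quantum automorphism of $Y_+$ extends by the identity to one of $Z$. Therefore $\Qut(Z) \cong \Qut(Y_+)$.

(2) Let $u$ and $v$ be the universal quantum automorphisms of $Z$ and $Y_-$. By Lemma~\ref{lem:blocks}(a), there is a $*$-homomorphism
\[
\varphi : \Qut(Y_-) \to \Qut(Z), \qquad v_{pq} \mapsto u_{pq}.
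\]
It respects the Hopf algebra structure because $V(Y_-)$ is a colour class. It remains to show that $\varphi$ is injective.

Take $\theta$ and $\mcB$ from Proposition~\ref{prop:switch}(2). Let $\theta^{pqr} = I$ if the same vertex of $X$ is marked in $X_{pr}$ and in $X_{qr}$, and let $\theta^{pqr} = \theta$ otherwise. Define a matrix $\tilde u$ over $\Qut(Y_-) \otimes \mcB$ by
\[
\tilde u^+ = I, \qquad \tilde u_{pq} = v_{pq} \otimes 1, \qquad \tilde u^{pqr}_{xy} = v_{pq} \otimes \theta^{pqr}_{xy},
\]
with all other entries zero. This is a magic unitary, since $v$ and all the $\theta^{pqr}$ are. It preserves colours, since $\theta^{pqr}$ preserves the colours of $X$ and has entry $1$ between the two marked vertices. Conditions (a)--(c) of Lemma~\ref{lem:blocks} hold by construction. So there is a $*$-homomorphism $\psi : \Qut(Z) \to \Qut(Y_-) \otimes \mcB$ sending $u$ to $\tilde u$. The composite $\psi\varphi$ is the map $h \mapsto h \otimes 1$, which is injective because $\mcB \neq 0$. Hence $\varphi$ is injective.
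\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given words $w_1,w_2$, compute $Z$ by Theorem~\ref{thm:reduction}, and then the uncoloured graph $Z'$ by Lemma~\ref{lem:decolour}. If $w_1 = w_2$ in $S$, then $\Qut(Z') \cong \Qut(Y_+)$ has $(P)$. Otherwise $\Qut(Z')$ contains $\Qut(Y_-)$ as a Hopf $*$-subalgebra, so it does not have $(P)$. Together with Theorem~\ref{thm:post}, this is a many-one reduction from the halting problem.
\end{proof}

Since $Y_-$ is no longer required to have a cocommutative quantum automorphism group, one small graph serves as the negative witness for all of the following properties. The first three cases were proved in \cite{DS}, and the fourth was left open there.

\begin{corollary}\label{cor:examples}
Each of the following properties of $\Qut(X)$ is undecidable (RE-hard) for an input graph $X$: being trivial, being commutative, being finite-dimensional, and being cocommutative.
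\end{corollary}

\begin{proof}
Take $Y_+ = K_1$ and $Y_- = K_4$. All four properties hold for $\Qut(K_1) = \C$ and pass to Hopf $*$-subalgebras, so it suffices to check that $\Qut(K_4)$ has none of them. Every $4 \times 4$ magic unitary is a quantum automorphism of $K_4$. A direct sum of two $2 \times 2$ blocks gives a surjection $\Qut(K_4) \to \C[\Z_2 * \Z_2]$, so $\Qut(K_4)$ is noncommutative and infinite-dimensional. It also maps onto the Hopf algebra of functions on the nonabelian group $S_4$, so it is not cocommutative.
\end{proof}

\end{document}
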